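\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{L}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\CCC}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\AAA}{\mathfrak A}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
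\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}


\begin{document}

\title[Finite groups acting on rationally connected varieties]{Composition factors and Fitting subgroups of finite groups acting on rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A projective variety over $\CC$ is \emph{rationally connected} if two general points of its resolution lie on a rational curve. Rational varieties and Fano varieties with log terminal singularities have this property. So the finite groups acting on rationally connected $n$-folds include all finite subgroups of the Cremona group $\Cr(n)$.

In dimension two the non-abelian simple groups that occur are $\AAA_5$, $\AAA_6$ and $\PSL_2(7)$ (see \cite{DI}), and Belousov \cite{Be} studied their actions on log del Pezzo surfaces. In dimension three the list was found by Prokhorov \cite{Pr}. In any dimension, Prokhorov and Shramov \cite{PS} deduced from the boundedness of Fano varieties, proved by Birkar \cite{Bi}, that each such finite group has a normal abelian subgroup of index bounded in terms of $n$. This does not say which groups make the index large. There are also sharp restrictions on $p$-subgroups \cite{Xu}, \cite{KZ}, which bound the degrees of symmetric groups \cite{EJM}, \cite{KZ}.

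We show that, up to an almost exponential factor, alternating groups are the only reason for such a group to be far from nilpotent. Let $\Fit(G)$ be the Fitting subgroup of $G$, i.e. its largest normal nilpotent subgroup. Let $a(G)$ be the product of the orders of the composition factors of $G$ isomorphic to some $\AAA_k$, $k\ge5$.

\begin{example}
\label{Ex1}
The group $\SSS_3^n$ acts on $(\PP^1)^n$, and $\PSL_2(7)^{n/2}$ acts on $(\PP^2)^{n/2}$ for even $n$. Here $a(G)=1$, while $|G:\Fit(G)|$ equals $2^n$ and $168^{n/2}$ respectively.
\end{example}

\begin{example}
The group $G=\AAA_5\wr\SSS_n$ acts on $(\PP^1)^n$. For $n\ge5$ we have $|G:\Fit(G)|=60^nn!=2a(G)$.
\end{example}

\begin{example}
Let $G$ be a product of non-abelian groups $\ZZ/p_i\rtimes\ZZ/q_i$, where the primes $p_i,q_i$ are all distinct. Then $|G:\Fit(G)|=\prod q_i$. Every Sylow subgroup of $G$ is cyclic and acts on $\PP^1$. So restrictions on $p$-subgroups cannot bound this index.
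\end{example}

\begin{theorem}
\label{main}
There is an absolute constant $C$ with the following property. Let $n\ge3$ and let $G$ be a finite group of birational automorphisms of a rationally connected variety of dimension at most $n$. Then
\[
a(G)\le |G:\Fit(G)|\le a(G)\cdot\exp\bigl(Cn(\log\log n)^2\bigr).
\]
\end{theorem}

\begin{corollary}
Let $G$ be as in Theorem \ref{main} and put $Q=\exp(Cn(\log\log n)^2)$.
\begin{enumerate}
\item If $G$ is solvable, it has a normal nilpotent subgroup of index at most $Q$.
\item The product of the orders of the composition factors of $G$ that are neither cyclic nor alternating is at most $Q$.
\item If $|G|$ is prime to $(n+1)!$, then $G$ has a normal abelian subgroup of index at most $Q$.
\end{enumerate}
\end{corollary}

For (3) recall that the Sylow $p$-subgroups of $G$ are abelian for $p>n+1$ \cite{Xu}. Note that $Q=n^{o(n)}$, whereas the Jordan constant of $\operatorname{GL}_n(\CC)$ is $(n+1)!$ for large $n$ \cite{Co}. By Example \ref{Ex1} the theorem is optimal up to the factor $(\log\log n)^2$ in the exponent. We do not know whether this factor can be removed, or whether $\Fit(G)$ can always be replaced by an abelian subgroup.

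In Section \ref{prel} we construct an equivariant fibration whose fibre carries a graded ring with Hilbert function between $t^d$ and $(Ct\log n)^d$, where $d$ is the dimension of the fibre. In Sections \ref{solv} and \ref{simple} we study the characters of abelian normal subgroups on this ring. Boundedness of Fano varieties is not used, and the classification of finite simple groups enters only in Section \ref{simple}.

Several ideas are borrowed. The construction combines Zhuang's argument for the uniqueness of minimal destabilizing centres \cite{Zh} with Helmke's use of the deficit \cite{He}. For other fibrations produced from local positivity see \cite{HK} and \cite[Lemma 3.2]{HLS}. Differentiation at a generic point comes from \cite{EKL}, and Frobenius jets from \cite{MS}. Lemma \ref{entropy} adapts Gilmer's entropy argument \cite{Gi}.

\section{Preliminaries}
\label{prel}

\begin{notation}
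The ground field is $\CC$, and $n\ge3$ is fixed. All constants implied by $O(\cdot)$ are absolute.
\begin{itemize}
\item $\kappa=(\log\log n)^2$ and $\Lambda=1000(1+\log_2n)$.
\item $\CCC_n$: the class of groups $G$ as in Theorem \ref{main}.
\item $A(v)$: the log discrepancy of a divisorial valuation $v$.
\item $\HH$: the Shannon entropy.
\item Characters of abelian groups are written additively.
\item If $X$ is defined over a countable algebraically closed field $k\subset\CC$, a point of $X(\CC)$ is \emph{$k$-generic} if it lies in no proper closed subset defined over $k$. The group $\Aut(\CC/k)$ is transitive on such points.
\end{itemize}
A quotient of a rationally connected variety is rationally connected. Hence $\CCC_n$ is closed under subgroups and quotients. By \cite[Section 3]{KZ},
\begin{equation}
\label{rank}
(\ZZ/2)^r\in\CCC_n\quad\Longrightarrow\quad r\le2n.
\end{equation}
\end{notation}

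\begin{definition}
Let $Y$ be a Fano variety with log terminal singularities, let $N=-K_Y$, and let $x\in Y$ be a smooth point. A \emph{$\QQ$-ideal} $\fa$ is a formal product of non-zero ideal sheaves with non-negative rational exponents. On a log resolution $\mu$ it defines an effective $\QQ$-divisor $D_\fa$. We write $\deg\fa\le T$ if $T\mu^*N-D_\fa$ is nef.

We say that $\fa$ is \emph{lc at $x$} if $v(\fa)\le A(v)$ for all divisorial $v$ whose centre contains $x$. The $v$ giving equality are \emph{lc places}, and their centres are \emph{lc centres}. We count $Y$ itself as an lc centre. Near $x$, any intersection of lc centres is a union of lc centres, so there is a smallest one \cite[Proposition 1.5]{Ka}.

If $s$ is a non-zero section of a line bundle on a subvariety $Z\subset Y$, then $\fa_s\supset I_Z$ denotes the ideal in $\OOO_Y$ of its zero scheme.
\end{definition}

The next three lemmas use this notation.

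\begin{lemma}
\label{deficit}
Let $\fa$ be lc at $x$, with smallest lc centre $Z\ne\{x\}$. Let $b$ be maximal such that $\fa\,\fm_x^b$ is lc at $x$. Then $b\le\dim Z$. Given finitely many non-zero sections $s$ on $Z$, there is a divisorial valuation $v$ with centre $x$ such that
\[
A(v)=v(\fa)+b\,v(\fm_x),\qquad v(\fa_s)\ge\ord_x(s)\,v(\fm_x)\quad\text{for all these $s$}.
\]
\end{lemma}

\begin{proof}
The case $Z=Y$ is clear, so let $Z\neq Y$. Suppose $b>e=\dim Z$, and take general hypersurfaces $H_1,\dots,H_e$ through $x$. By Bertini's theorem $\fa\,\fm_x^{b-e}\prod I_{H_i}$ is lc at $x$. But near $x$ the set $Z\cap\bigcap H_i=\{x\}$ is already an lc centre of $\fa\prod I_{H_i}$. This is impossible.

Since $\fa_s\subset\fm_x^{\ord_xs}+I_Z$ near $x$, it remains to find lc places of $\fa\,\fm_x^b$ with centre $x$ and arbitrarily large $v(I_Z)/v(\fm_x)$. Fix a log resolution of $\fa$, $I_Z$ and $\fm_x$. For small rational $\varepsilon>0$ put $\fa'=\fa^{1-\varepsilon}I_Z^\gamma\,\fm_x^{b'}$, where first $\gamma$ and then $b'$ are chosen maximal subject to being lc at $x$. As $\varepsilon\to0$ we have $\gamma\to0$ and $b'\to b$. So for small $\varepsilon$ every divisor on the resolution that is an lc place of $\fa'$ is an lc place of $\fa\,\fm_x^b$. Its centre lies in $Z$, hence equals $Z$ or $\{x\}$. Both cases occur, by the choice of $\gamma$ and $b'$.

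The union of these divisors is connected near the fibre over $x$ \cite[Theorem 5.48]{KM}. Hence one with centre $Z$ meets one with centre $x$. Take the monomial valuation with weights $(w,1)$ along their intersection, where $w\gg0$.
\end{proof}

\begin{lemma}
\label{lift}
Suppose that $\deg\fa\le T$, that $\fa$ is lc at $x$ with lc centre $\{x\}$, and that $\fa$ is not lc at finitely many given smooth points $p_i$. Then for every integer $m>T-1$ some section of $\OOO_Y(mN)$ vanishes at all $p_i$ but not at $x$.
\end{lemma}

\begin{proof}
Replace $\fa$ by $\fa^{1-\varepsilon}\fm_x^\gamma$ with suitable small $\varepsilon,\gamma$. Then the multiplier ideal of $\fa$ vanishes at the $p_i$ and has $x$ as an isolated zero, and $(m+1)\mu^*N-D_\fa$ is nef and big. The sheaf $\mu_*\OOO(K+\lceil(m+1)\mu^*N-D_\fa\rceil)\subset\OOO_Y(mN)$ is the twisted multiplier ideal on the smooth locus. Its $H^1$ is zero by Kawamata--Viehweg vanishing, which gives the section.
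\end{proof}

\begin{lemma}
\label{frob}
Let $Y$ be defined over $k$ and let $x$ be $k$-generic. Suppose that $\deg\fa\le T$ and that $\fa$ is lc at $x$ with lc centre $\{x\}$. Then $\deg\fm_x\le T$. Moreover, $N^d\cdot F\ge d!/T^d$ for every $d$-dimensional subvariety $F\ni x$ that is smooth at $x$.
\end{lemma}

\begin{proof}
Let $H=hN$ be very ample and let $v$ be an lc place with centre $x$. Fix a small rational $\varepsilon>0$. The divisor $T\mu^*N-(1-\varepsilon)D_\fa$ is nef and big. So there is $s\in H^0(Y,aH)$ such that $D=\frac1l\operatorname{div}(s)\sim_\QQ TN$ is klt at $x$ and $v(D)\ge(1-\varepsilon)A(v)$. Replacing $s$ by a power, write $\varepsilon A(v)/v(\fm_x)=c/l$ with $c\in\ZZ$. Then $(s\,\fm_x^c)^{1/l}$ is not klt at $x$. Choose \'etale coordinates $z_1,\dots,z_e$ at $x$ of the form $u_i/u_0$, with $u_i\in H^0(Y,H)$ defined over $k$.

Spread out $Y$, $H$ and the $u_i$ over a finitely generated subring of $k$, and $x$, $s$, $F$ over a larger finitely generated ring. The map from the spectrum of the larger ring to the model of $Y$ given by $x$ is dominant, so we may assume it smooth. Reduce the first ring to a general finite residue field $\FF$, of characteristic $p$. Let $K$ be the function field of a component of the corresponding fibre of the second spectrum. Then $x\in Y(K)$ is given by an embedding $K_0=\FF(Y)\subset K$.

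Multiplier ideals reduce to test ideals at general closed points \cite[Theorem 6.8]{HY}. In a regular local ring the test ideal of $\mathfrak b^{1/l}$ is the increasing union of the ideals $(\mathfrak b^{\lceil q/l\rceil})^{[1/q]}$, where $q$ runs over the powers of $p$ \cite{BMS}. Hence for $q\gg0$ and $b=\lceil q/l\rceil$ we have, over $K$,
\[
s^b\notin\fm_x^{[q]},\qquad s^b\,\fm_x^{cb}\subset\fm_x^{[q]}.
\]
Indeed, the first condition is open, and the second is closed and holds at a dense set of closed points. Multiply $s^b$ by a monomial in the $z_i-z_i(x)$ of largest degree such that the product is not in $\fm_x^{[q]}$. We get a section of $L=(a+c)bH$ that generates the socle of
\[
\OOO_{Y,x}/\fm_x^{[q]}=K\otimes_{K_0^q}K_0.
\]
The image of $H^0(Y_K,L)$ in this ring is $K\otimes U$, where $U\subset K_0$ is the $K_0^q$-span of $H^0(Y_\FF,L)$, trivialized by a power of $u_0$. The socle is generated by
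\[
\prod_i(1\otimes z_i-z_i\otimes1)^{q-1}=\sum_{0\le\alpha_i<q}\ \prod_i z_i^{q-1-\alpha_i}\otimes z^\alpha .
\]
The $z^\alpha$ form a basis of $K_0$ over $K_0^q$. Hence $U=K_0$, i.e. the sections of $L$ surject onto $\OOO_{Y,x}/\fm_x^{[q]}$.

Therefore $h^0(F_K,L)\ge q^d$. Letting $q\to\infty$ gives $(N^d\cdot F)(T+hc/l)^d\ge d!$, and we let $\varepsilon\to0$. If instead $F$ is any curve through $x$, we get $h^0(F_K,L)\ge q\mult_xF-\mathrm{const}$. So $T\,N\cdot F\ge\mult_xF$, which means $\deg\fm_x\le T$.
\end{proof}

Let $F\subset Y$ be a subvariety of dimension $d\ge1$. Suppose that $F$ and $Y$ are defined over $k$, and that $x$ is $k$-generic in $F$. Let $s(F,m)$ be the largest average of $\ord_x(s)/m$ over a basis of $H^0(F,mN)$. Take \'etale coordinates $z_i$ on $F$ defined over $k$. Let $\nu(s)\in\ZZ_{\ge0}^d$ be the lowest exponent, in the graded lexicographic order, of the expansion of $s$ in the $z_i-z_i(x)$. A space $W$ of sections has exactly $\dim W$ values of $\nu$.

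The points $\nu(s)/m$ equidistribute in a convex body $\Delta$ of positive volume, the Okounkov body (see \cite{Bo}). So $s(F,m)$ tends to the mean value $s(F)$ of $\sum\alpha_i$ on $\Delta$.

\begin{lemma}
\label{body}
If $\alpha\in\Delta$ and $0\le\beta\le\alpha$ coordinatewise, then $\beta\in\Delta$. If $\ell\, s(F)\le\lambda d$ with $\lambda\ge1$, then $\ell\Delta$ contains at most $(40\lambda)^d$ lattice points.
\end{lemma}

\begin{proof}
Regard $H^0(F,mN)$ as a space of functions defined over $k$. An exponent $\alpha$ is not a value of $\nu$ exactly when, on this space, $\partial^\alpha$ is a $k(F)$-linear combination of the $\partial^\beta$ that precede it. Differentiating such a relation gives one for each exponent obtained by raising a coordinate of $\alpha$. This proves the first assertion.

Let $\Delta_0\subset\ell\Delta$ be the part where $\sum\alpha_i\le2\lambda d$. It has at least half the volume. Its translates by the lattice points of $\ell\Delta$ lie in $2\ell\Delta$, and cover each point at most $\binom{\lfloor2\lambda d\rfloor+d}{d}$ times. So there are at most $2^{d+1}\binom{\lfloor2\lambda d\rfloor+d}{d}\le(40\lambda)^d$ of them.
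\end{proof}

\begin{construction}
\label{constr}
Let a finite group $\Gamma$ act birationally, not necessarily faithfully, on a rationally connected variety $X$ with $1\le\dim X\le n$. After regularizing the action and running the $\Gamma$-equivariant MMP \cite{BCHM}, we may assume that $X$ is a $\Gamma$-Mori fibre space. Let all this be defined over $k$. For a $k$-generic point $x\in X$ let $Y$ be the Fano fibre through $x$. We construct subvarieties and rational numbers
\[
Y=Z_0(x)\supsetneq Z_1(x)\supsetneq\dots\supsetneq Z_r(x)=\{x\},\qquad c_0,\dots,c_{r-1}\ge0,
\]
such that
\begin{equation}
\label{fibre}
Z_j(y)=Z_j(x)\quad\text{for every $y\in Z_j(x)$ that is $k$-generic in $X$.}
\end{equation}
The result will involve no choices, so it commutes with $\Gamma$ and with $\Aut(\CC/k)$. In particular, all numerical data are independent of $x$, and the Chow point of $Z_j(x)$ is the value at $x$ of a $\Gamma$-equivariant rational map $\pi_j$ defined over $k$. By \eqref{fibre}, $Z_j(x)$ is the closure of the fibre of $\pi_j$ through $x$. So $x$ is generic in $Z_j(x)$ over the algebraic closure of $k(\pi_j(x))$.

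Suppose that $Z_j=Z_j(x)$ has been constructed and $d_j=\dim Z_j>0$. Let $m$ be the least positive integer such that $mN$ is very ample, $I_{Z_j}(mN)$ is globally generated, $H^0(Y,mN)$ surjects onto $V_j=H^0(Z_j,mN)$, and $s_j:=s(Z_j,m)\ge s(Z_j)/2$. For a basis $\beta$ of $V_j$ put
\[
\fa_\beta=\prod_{s\in\beta}\fa_s^{1/(m\dim V_j)},\qquad \phi_j(v)=\max_\beta v(\fa_\beta),\qquad \Phi_j=\sum_{i<j}c_i\phi_i .
\]
Then $\deg\fa_\beta\le1$. The function $s\mapsto v(\fa_s)$ defines a filtration of $V_j$, and any two filtrations have a common compatible basis \cite[Lemma 3.1]{AZ}. Hence \emph{for any two valuations one basis attains $\phi_j$ at both}.

We maintain the following property: $\Phi_j\le A$ on divisorial valuations whose centre contains $x$, and for $j>0$ the variety $Z_j$ is the smallest centre of such a valuation with $\Phi_j(v)=A(v)$.

Let $c_j$ be the minimum, over all bases $\beta_0,\dots,\beta_j$, of the log canonical threshold at $x$ of $\fa_{\beta_j}$ with respect to $\prod_{i<j}\fa_{\beta_i}^{c_i}$. It is finite. It is attained because thresholds take finitely many values in an algebraic family. Then $\Phi_{j+1}\le A$, with equality at some $v$ with $\phi_j(v)>0$. The centre of this $v$ is a proper subvariety of $Z_j$.

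If equality holds at $v$ and $v'$, choose bases compatible with both. Then $v$ and $v'$ are lc places of $\prod_{i\le j}\fa_{\beta_i}^{c_i}$. The smallest lc centre of this $\QQ$-ideal lies in both their centres, and equality holds at each of its lc places. So there is a smallest centre with equality, and we call it $Z_{j+1}$.

Finally, let $y\in Z_{j+1}(x)$ be $k$-generic. By \eqref{fibre} for $Z_0,\dots,Z_j$, the function $\Phi_{j+1}$ is the same for $x$ and $y$. Hence $Z_{j+1}(y)\subset Z_{j+1}(x)$. The dimensions agree, so \eqref{fibre} holds for $j+1$.
\end{construction}

\begin{claim}
\label{thin}
Put $T=\sum c_j$. For some $j<r$ we have $T\,s(Z_j)\le4(1+\log_2n)\,d_j$.
\end{claim}

\begin{proof}
Let $b_j\ge0$ be the minimum of $(A(v)-\Phi_j(v))/v(\fm_x)$ over $v$ with centre $x$; it is attained as above. For $j<r$ choose bases compatible with a minimizing valuation and, if $j>0$, with one that has centre $Z_j$ and satisfies $\Phi_j=A$. Then $\fa=\prod_{i<j}\fa_{\beta_i}^{c_i}$ has smallest lc centre $Z_j$, and its number $b$ in Lemma \ref{deficit} is $b_j$. Apply that lemma to a basis of $V_j$ computing $s_j$. We obtain $b_j\le d_j$ and $b_{j+1}\le b_j-c_js_j$. Thus
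\[
\sum_{i\ge j}c_is_i\le d_j .
\]
Put $\sigma=\min s_i/d_i$. Taking for $j$ the first index with $2^a\le d_j<2^{a+1}$, we see that the $c_i$ with $2^a\le d_i<2^{a+1}$ have sum at most $2/\sigma$. Hence $T\sigma\le2(1+\log_2n)$. It remains to recall that $s(Z_j)\le2s_j$.
\end{proof}

\begin{proposition}
\label{ring}
Let $\Gamma$ and $X$ be as in Construction \ref{constr}. There is an equivariant dominant rational map $X\dashrightarrow B$ of relative dimension $d\ge1$ with the following property. Let $\Gamma_0$ be the kernel of the action on $B$. Then $\Gamma_0$ acts on a graded $\CC$-domain $\bigoplus_{t\ge0}R_t$ such that, for all $t\ge1$:
\begin{enumerate}
\item $t^d\le\dim R_t\le(\Lambda t)^d$;
\item $\dim W^{t+1}\ge\Lambda^{-d}(\dim W)^2$ for every subspace $W\subset R_t$, where $W^{t+1}$ is the span of the products of $t+1$ elements of $W$;
\item the isomorphism class of the $\Gamma_0$-module $R_t$ is invariant under conjugation by $\Gamma$;
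\item an element of $\Gamma_0$ acting non-trivially on $X$ is not a scalar on $R_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $j$ as in Claim \ref{thin}. Let $F=Z_j$, $d=d_j$, and let $B$ be the image of $\pi_j$. Since $\Phi_j\le\Phi_r\le A$, a choice of bases compatible with two valuations gives a $\QQ$-ideal $\fa$ with $\deg\fa\le T$, lc at $x$, having both $F$ and $\{x\}$ as lc centres. Lemma \ref{frob} applies over the algebraic closure of $k(\pi_0(x))$.

We have $T\ge\frac12$. Indeed, take a generic point $p\in Y$ and its ideal $\fa'$, and take $x\in Y$ generic over a field of definition of $\fa'$. If $T<\frac12$, Lemma \ref{lift} for $\fa\cdot(\fa')^{1+\varepsilon}$ and $m=0$ gives a non-constant regular function on $Y$.

So $\ell=\lceil4T\rceil\le6T$. Let $R_t$ be the space of restrictions of $H^0(Y,t\ell N)$ to $F\setminus\operatorname{Sing}Y$. The values of $\nu$ on $R_t$ lie in $t\ell\Delta$. By Claim \ref{thin} and Lemma \ref{body} with $\lambda=24(1+\log_2n)$, the vectors $\lfloor\nu(s)/t\rfloor$ for $s\in R_t$ take at most $\Lambda^d$ values. Thus each class in $(\ZZ/t)^d$ contains at most $\Lambda^d$ values of $\nu$. This gives the upper bound in (1). It also gives (2), because $\nu(s^ts')=t\nu(s)+\nu(s')$ determines $\nu(s')$ modulo $t$.

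For the lower bound take $t^d$ independent generic points $p_i\in F$, over a field of definition of $x$ and $\fa$. Put $\theta=d/(3Tt)$. By Lemma \ref{frob}, $t^d\theta^d<d!/T^d\le N^d\cdot F$. So for large divisible $m$ there is a non-zero $s\in H^0(F,mN)$ with $\ord_{p_i}s>\theta m$ for all $i$. We can take $s$ defined over the algebraic closure of $k(\pi_j(x),p_1,p_2,\dots)$. The point $x$ is generic in $F$ over that field, so $s(x)\ne0$.

At $p_i$ the ideal $\fa$ is lc with smallest lc centre $F$. By Lemma \ref{deficit}, $\fa\cdot\fa_s^{d/(\theta m)}$ is not lc at $p_i$. Its degree is at most $T+3Tt\le t\ell$. By Lemma \ref{lift} some non-zero element of $R_t$ vanishes at all $p_i$. Hence $\dim R_t>t^d$.

For (3), let $g\in\Gamma$. It identifies the spaces $R_t$ attached to $x$ and $gx$, twisting the action of $\Gamma_0$ by conjugation. An element of $\Aut(\CC/k)$ taking $x$ to $gx$ identifies them semilinearly and without the twist. The traces of elements of $\Gamma_0$ lie in $k$, and (3) follows.

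For (4), let $g\in\Gamma_0$ act non-trivially on $X$. Then $gx\ne x$ and $gx\in F$. By Lemma \ref{frob}, $\fm_x^{e}\fm_{gx}^{e+1}$ with $e=\dim Y$ has degree at most $(2n+1)T\le n\ell$. So some element of $R_n$ vanishes at $gx$ but not at $x$. It is not an eigenvector of $g$.
\end{proof}

\begin{notation}
\label{weights}
In Proposition \ref{ring}, let $M\subset\Gamma_0$ be abelian. Let $\chi^t$ be the random character of $M$ whose probabilities are proportional to the dimensions of the eigenspaces in $R_t$. Let $w_M(t)$ be the logarithm of the number of its values, and let $e^{-h_M(t)}$ be its largest probability. Put
\[
E=d\log(3\Lambda^2)=O(d\log\log n).
\]
Since the ring is a domain, the sum of characters occurring in $R_t$ and $R_u$ occurs in $R_{t+u}$. So $w_M$ is non-decreasing. Also $w_M(t)\le E$ for $t\le100$.

Given an integer $t_*\ge10$ with $t_*=O(n^3)$, repeated use of $t\mapsto\lceil\sqrt t\,\rceil$ gives a \emph{sequence of scales}
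\[
t_0<\dots<t_r=t_*,\qquad10\le t_0\le100,\qquad t_j\le t_{j-1}^2,\qquad r=O(\log\log n).
\]
\end{notation}

\begin{lemma}
\label{square}
We have $w_M(t^2)\le2h_M(t)+E$.
\end{lemma}

\begin{proof}
Let $W\subset R_t$ be a largest eigenspace, so $\dim W\ge e^{-h_M(t)}t^d$. The space $W^{t+1}$ lies in a single eigenspace. Multiply it by one eigenvector in $R_{t^2}$ for each character that occurs there. The products are independent subspaces of $R_{2t^2+t}$. By Proposition \ref{ring},
\[
e^{w_M(t^2)}\cdot\Lambda^{-d}e^{-2h_M(t)}t^{2d}\le(3\Lambda t^2)^d.\qedhere
\]
\end{proof}

\section{The solvable groups}
\label{solv}

Here we prove Theorem \ref{main} for solvable $G$. If $M=\bigoplus_{\omega\in\Omega}M_\omega$, we write $M_S=\bigoplus_{\omega\in S}M_\omega$, and $\chi_\omega$ for the restriction of a character $\chi$ to $M_\omega$.

\begin{lemma}
\label{entropy}
There is an absolute constant $0<\eta<\frac14$ with the following property. Let $\chi=(\chi_\omega)$ be a random element of a finite product of finite abelian groups, with $\Pr(\chi_\omega\ne0)\le\eta$ for all $\omega$. Then the sum of eight independent copies of $\chi$ has entropy at least $4\HH(\chi)$.
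\end{lemma}

\begin{proof}
Fix $0<\delta<1$ with $2\delta+2/\log(1/\delta)\le\frac1{10}$. Call a random element $U$ of an abelian group \emph{rare} if $p=\Pr(U\ne0)\le\delta$. Let $U,U'$ be independent and rare, with probabilities $p,p'$. Reveal first whether both are non-zero. If they are not, the sum leaves at most two possibilities, and only one if it is zero. Hence
\[
\HH(U,U'\mid U+U')\le pp'\log\frac e{pp'}+(p+p')\log2+p'\,\HH(U).
\]
Since $\HH(U)\ge p\log(1/p)$, and likewise for $U'$, the right side is at most $\frac1{10}(\HH(U)+\HH(U'))$. So $\HH(U+U')\ge\frac9{10}(\HH(U)+\HH(U'))$. The entropy of an independent sum is also at least that of each summand. Thus for all independent $U,U'$,
\[
\HH(U+U')\ge\tfrac9{10}\bigl(\HH(U)\,\mathbf 1_{U'\text{ rare}}+\HH(U')\,\mathbf 1_{U\text{ rare}}\bigr).
\]

Now suppose that $\Pr(\chi_\omega\ne0)\le\delta/10$ for all $\omega$. Order the indices and let $\chi'$ be an independent copy of $\chi$. By the chain rule,
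\[
\HH(\chi+\chi')\ge\sum_\omega\HH(\chi_\omega+\chi'_\omega\mid\chi_{<\omega},\chi'_{<\omega}).
\]
By Markov's inequality, the law of $\chi_\omega$ given $\chi_{<\omega}$ is rare with probability at least $\frac9{10}$. So the right side is at least $2(\frac9{10})^2\HH(\chi)\ge1.6\,\HH(\chi)$. Take $\eta=\delta/40$ and apply this three times.
\end{proof}

\begin{proposition}
\label{blocks}
Let a finite group $\Gamma$ act birationally on a rationally connected variety $X$ with $\dim X\le n$. Let $M=\bigoplus_{\omega\in\Omega}M_\omega$ be an abelian normal subgroup whose summands are permuted by $\Gamma$ and each act non-trivially on $X$. Then there is a random character $\chi$ of $M$ such that $\Pr(\chi_\omega\ne0)\ge\eta$ for all $\omega$, and the $\Gamma$-orbit of every value of $\chi$ has at most $\exp O(\kappa\dim X)$ elements.
\end{proposition}

\begin{proof}
We use induction on $\dim X$; for a point $\Omega$ is empty. Apply Proposition \ref{ring}. The summands acting non-trivially on $B$ are covered by induction, and sizes of orbits are submultiplicative. So we may assume that $M\subset\Gamma_0$, and we must obtain the bound $\exp O(\kappa d)$.

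Put $S(t)=\{\omega:\Pr(\chi^t_\omega\ne0)\le\eta\}$. This set is $\Gamma$-stable by Proposition \ref{ring}(3). Let $t\ge10$ and $M'=M_{S(t)}$. By Lemma \ref{entropy},
\[
4h_{M'}(t)\le4\HH(\chi^t|_{M'})\le w_{M'}(8t)\le w_{M'}(t^2).
\]
Together with Lemma \ref{square} this gives
\begin{equation}
\label{light}
w_{M_{S(t)}}(t^2)\le2E.
\end{equation}

Next we find $t_*$ with $S(t_*)=\emptyset$. Let $J=\lceil d\log_2(2\Lambda)\rceil$. Then $\dim R_{2Jn}\le2^J\dim R_{Jn}$. So $\dim R_{t_*}\le2\dim R_{t_*-n}$ for some $Jn<t_*\le2Jn$. For each $\omega$, Proposition \ref{ring}(4) gives two eigenvectors in $R_n$ whose characters differ on $M_\omega$. Multiply an eigenbasis of $R_{t_*-n}$ by each of them. For one of the two, at least half of the products have a character that is non-zero on $M_\omega$. Hence $\Pr(\chi^{t_*}_\omega\ne0)\ge\frac14>\eta$.

Take a sequence of scales ending at $t_*$. Let $\Omega_j$ consist of those $\omega$ for which $j$ is the first index with $\omega\notin S(t_j)$. On $M_{\Omega_j}$ let $\chi$ be the restriction of $\chi^{t_j}$, independently for different $j$. The values of this restriction form a $\Gamma$-stable set. It has at most $e^E$ elements for $j=0$. For $j>0$ it has at most $e^{2E}$ elements by \eqref{light}, since $\Omega_j\subset S(t_{j-1})$ and $t_j\le t_{j-1}^2$. Finally, $2E(r+1)=O(\kappa d)$.
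\end{proof}

\begin{corollary}
\label{triangular}
Let $\Gamma\in\CCC_n$ have an abelian normal subgroup $M_1\oplus\dots\oplus M_u$ whose summands are non-trivial and permuted by $\Gamma$. Let $C_j$ be the centralizer of $M_1,\dots,M_j$, with $C_0=\Gamma$. Suppose that $C_{j-1}$ normalizes $M_j$, and that every non-zero character of $M_j$ has stabilizer $C_j$ in $C_{j-1}$. Then $\log|\Gamma:C_u|=O(n\kappa)$.
\end{corollary}

\begin{proof}
Let $\Gamma_\chi$ be the stabilizer of a character $\chi$. If $\chi_j\ne0$, then $\Gamma_\chi\cap C_{j-1}\subset C_j$. Hence
\[
\log|\Gamma:\Gamma_\chi|\ge\sum_{j:\,\chi_j\ne0}\log|C_{j-1}:C_j|.
\]
Average over the random character of Proposition \ref{blocks}.
\end{proof}

We need three facts on solvable groups (see \cite[\S\S1, 3]{MW}).
\begin{itemize}
\item (Gasch\"utz) Let $G$ be solvable, with Frattini subgroup $\Phi(G)$. Then $\Fit(G/\Phi(G))=\Fit(G)/\Phi(G)$. This group is abelian and is a faithful completely reducible $G/\Fit(G)$-module.
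\item (P\'alfy, Wolf) A solvable group with a finite faithful completely reducible module $M$ has order at most $|M|^{9/4}$.
\item (Roquette) A nilpotent group all of whose normal abelian subgroups are cyclic has a cyclic subgroup of index at most two.
\end{itemize}

\begin{proposition}
\label{solvable}
If $G\in\CCC_n$ is solvable, then $\log|G:\Fit(G)|=O(n\kappa)$.
\end{proposition}

\begin{proof}
We may assume $\Phi(G)=1$. Put $M=\Fit(G)$ and define $\Gamma$ by $\Gamma/M=\Fit(G/M)$. The first two facts give $|G:\Gamma|\le|\Gamma:M|^{9/4}$. So it suffices to bound the nilpotent group $\Gamma/M$. It acts on $M$ faithfully and, by Clifford's theorem, completely reducibly. On an irreducible summand of characteristic $p$ it acts through a group of order prime to $p$.

Write each irreducible summand as induced from a primitive module. We obtain $M=\bigoplus_{\omega\in\Omega}M_\omega$, where the stabilizer of $M_\omega$ induces on it a primitive irreducible nilpotent group $D_\omega$. Normal abelian subgroups of $D_\omega$ are cyclic, and their non-trivial elements fix no non-zero vector or character. By the third fact, the stabilizer in $D_\omega$ of a non-zero character has order at most two.

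Fix a value $\chi$ of the random character of Proposition \ref{blocks}. Put $H=\Gamma_\chi$ and $S=\{\omega:\chi_\omega\ne0\}$. Then $\log|\Gamma:H|=O(n\kappa)$. We claim that
\begin{equation}
\label{support}
\log|\Gamma:C_\Gamma(M_S)|=O(n\kappa).
\end{equation}

First we bound the permutation group induced by $H$ on $S$. Put $K=\bigoplus_\omega\ker\chi_\omega$. As an $H$-module, $M/K$ is the direct sum of the permutation modules $\FF_p^O$ over the $H$-orbits $O\subset S$, where $p$ depends on $O$. The group $H$ acts on $O$ as a nilpotent group of order prime to $p$. Join a point stabilizer to $H$ by a subnormal series with factors of prime order. The cosets of its terms form an $H$-invariant tree of subsets of $O$, with root $O$. The stabilizer of a non-leaf vertex $u$ acts on the children of $u$ as a regular cyclic group of prime order different from $p$.

Let $L_u\subset\FF_p^O$ consist of the functions supported on $u$ that are constant on each child and have sum zero. These spaces are non-zero and permuted by $H$. Their sum is direct because $p\nmid|O|$. Order all non-leaf vertices of all the trees so that parents precede children. An element centralizing $L_u$ fixes the children of $u$, while a non-trivial rotation of the children fixes no non-zero character of $L_u$. So Corollary \ref{triangular} applies to $\bigoplus L_u$ in $H/K\in\CCC_n$. Hence the kernel $H_1$ of the action on $S$ satisfies $\log|H:H_1|=O(n\kappa)$.

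For $\omega\in S$ the group $H_1$ acts on $M_\omega$ through a group of order at most two, which is trivial in characteristic two. So $M_S$ is a direct sum of groups of prime order on which $H_1$ acts by $\pm1$. Corollary \ref{triangular} applies again and proves \eqref{support}.

Order $\Omega$ and put $\delta_\omega=\log|C_\Gamma(M_{<\omega}):C_\Gamma(M_{\le\omega})|$. Then
\[
\sum_{\omega\in\Omega}\delta_\omega=\log|\Gamma:M|,\qquad\sum_{\omega\in S}\delta_\omega\le\log|\Gamma:C_\Gamma(M_S)|.
\]
Averaging over $\chi$ gives $\eta\log|\Gamma:M|=O(n\kappa)$.
\end{proof}

\section{The simple groups}
\label{simple}

Groups of Lie type of bounded rank are controlled by Proposition \ref{solvable}. Classical groups of large rank need another use of Lemma \ref{square}.

For $m\ge2$ let $\SL_m(q)\times\SL_m(q)$ act on the $m\times m$ matrices over $\FF_q$ by left and right multiplication. There are at most $q^{2m\rho}$ matrices of rank $\rho$. For $\rho<m$ they form one orbit, with at least $q^{(m-1)\rho}$ elements. For $\rho=m$ each orbit has $|\SL_m(q)|\ge q^{m^2-2}$ elements. So every orbit of rank $\rho$ has at least $q^{m\rho/2}$ elements. We identify characters of the additive group of matrices with matrices by the trace form.

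\begin{lemma}
\label{matrices}
Suppose that $\prod_{i\in I}\PSL_{2m_i}(q_i)\in\CCC_n$, where all $m_i\ge2$. Then $\sum m_i^2\log q_i=O(n\kappa)$.
\end{lemma}

\begin{proof}
The group $\PSL_{2m}(q)$ contains $\AAA_{2m}\supset(\ZZ/2)^{m-1}$. So $\sum m_i\le4n$ by \eqref{rank}. Let $M_i$ be the group of $m_i\times m_i$ matrices over $\FF_{q_i}$. Block triangular matrices give an action of $\Gamma=\prod M_i\rtimes\SL_{m_i}(q_i)^2$ on a rationally connected variety, with every $M_i$ acting non-trivially.

Apply Proposition \ref{ring} and induction as in Proposition \ref{blocks}. We may assume that $M=\bigoplus M_i\subset\Gamma_0$, and it suffices to prove
\[
\log|M|=O\bigl(\kappa(d+K)\bigr),\qquad K=\sum\log(m_i+1).
\]
Indeed, each index $i$ is treated at one step of the induction only, so the numbers $K$ add up to at most $4n$.

Let $t\ge10$. Choose a vector $\rho=\rho(t)$ such that the components of $\chi^t$ have ranks $\rho_i$ with probability at least $e^{-K}$. Put
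\[
S(t)=\{i:10\rho_i\le m_i\},\qquad M'=M_{S(t)},\qquad z=\sum_{i\in S(t)}m_i\rho_i\log q_i.
\]
Then $h_{M'}(t)\le K+2z$. The set of characters in $R_t$ is $\Gamma$-stable. So we can add ten of them, placed block diagonally, and obtain rank $10\rho_i$ for every $i\in S(t)$. The orbit of this sum and Lemma \ref{square} give
\[
5z\le w_{M'}(10t)\le w_{M'}(t^2)\le4z+2K+E.
\]
Therefore
\begin{equation}
\label{lowrank}
w_{M_{S(t)}}(t^2)\le5(2K+E).
\end{equation}

Take a sequence of scales ending at $t_*=2n+10$. Let $I_j$ consist of those $i$ for which $j$ is the first index with $i\notin S(t_j)$. A character with ranks $\rho(t_j)$, restricted to $M_{I_j}$, has an orbit with at least $|M_{I_j}|^{1/20}$ elements. Using \eqref{lowrank} at $t_{j-1}$ when $j>0$, we get
\[
\log|M_{I_j}|\le20\,w_{M_{I_j}}(t_j)\le100(2K+E).
\]

The remaining indices lie in $S=S(t_*)$. For each $i\in S$ some character in $R_n$ is non-zero on $M_i$. List it $m_i$ times. The whole list has at most $4n$ members, so all sums of $\Gamma$-conjugates of its members occur in one degree, which is at most $4n^2\le t_*^2$. Restricted to $M_S$, these sums form a product over $i\in S$ of sumsets of orbits.

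The $i$-th sumset has at least $m_i$ non-zero summands. Some of them add up to a matrix of rank at least $m_i/2$: either one of them has such rank, or we place them block diagonally until this rank is first reached. A sumset is at least as large as any partial sumset, so the $i$-th one has at least $q_i^{m_i^2/4}$ elements. By \eqref{lowrank}, $\log|M_S|\le20(2K+E)$. Adding the $r+2$ estimates proves the lemma.
\end{proof}

\begin{proposition}
\label{product}
Let $T_1\times\dots\times T_s\in\CCC_n$, where the $T_i$ are non-abelian simple groups. Then $s\le n$. If no $T_i$ is alternating, then $\sum\log|T_i|=O(n\kappa)$.
\end{proposition}

\begin{proof}
Each $T_i$ has a non-cyclic Sylow $2$-subgroup, so $s\le n$ by \eqref{rank}. Hence we may discard all factors of bounded order. By the classification (see \cite{GLS}), each remaining factor is of Lie type of bounded rank, or is classical with natural module of dimension $D\ge20$.

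Let $T$ be of bounded rank over $\FF_q$, with Borel subgroup $U\rtimes H$. The unipotent radical $U$ contains its centralizer, so $\Fit(U\rtimes H)=U$. The ratio $q/|H|$ is bounded, so $\log|T|=O(1+\log|H|)$. Proposition \ref{solvable} for the product of the Borel subgroups bounds these factors.

Let $T$ be classical with natural module $\FF_q^D$, and put $m=\lfloor(D-2)/4\rfloor\ge D/6$. The stabilizer of a totally singular subspace of dimension $2m$ (any such subspace in the linear case) has $\PSL_{2m}(q)$ as a subquotient. Also $|T|\le q^{D^2}\le q^{36m^2}$. So Lemma \ref{matrices} bounds these factors.
\end{proof}

\begin{lemma}
\label{perm}
If $P\subset\SSS_s$, then $|P|/a(P)\le16^{s-1}$.
\end{lemma}

\begin{proof}
A primitive group either contains $\AAA_s$ or has order less than $4^s$ \cite{PSa}, and the bound follows. The composition factors of a subdirect product occur, with multiplicity, among those of its factors. This gives the intransitive case by induction. If $P$ is transitive with $b$ blocks of size $c$, the kernel of the action on blocks is a subdirect product of $b$ groups of degree $c$. So $|P|/a(P)\le16^{b-1}\cdot16^{(c-1)b}=16^{s-1}$.
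\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound holds because $\Fit(G)$ is solvable. Let $G_0$ be the largest solvable normal subgroup of $G$. Then $\Fit(G)=\Fit(G_0)$, and $\log|G_0:\Fit(G)|=O(n\kappa)$ by Proposition \ref{solvable}.

We may assume that $\bar G=G/G_0\in\CCC_n$ is non-trivial. It acts faithfully on its socle $T_1\times\dots\times T_s$, a product of $s\le n$ non-abelian simple groups. Let $P\subset\SSS_s$ be the group induced on the factors. The kernel of $\bar G\to P$ lies between $\prod T_i$ and $\prod\Aut(T_i)$. If $T_i$ is alternating, then $|\Aut(T_i)|\le4|T_i|$. In all cases $|\Aut(T_i)|\le|T_i|^2$, since $T_i$ is generated by two elements. Hence
\[
\frac{|\bar G|}{a(G)}\le4^s\cdot\frac{|P|}{a(P)}\cdot\prod_{T_i\text{ not alternating}}|T_i|^2 .
\]
By Lemma \ref{perm} and Proposition \ref{product} the right side is $\exp O(n\kappa)$.
\end{proof}

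\end{document}
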